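# The optimal constant in Gromov's dihedral angle inequality is asymptotic to log n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gromov proved that a convex $n$-polytope whose dihedral angles are at most $\pi-\alpha$ has combinatorial cubical spread at most $D/\alpha$, with $D\le 2(n-1)\sqrt n$. He conjectured that $D=\pi$. We show that the optimal constant is $\log n+O(\log\log n)$. This improves his bound exponentially, disproves the conjecture in all large dimensions, and determines the leading coefficient. The same asymptotic formula holds for the angular spread and for the spreads in $n-1$ directions. The upper bound uses Prékopa's theorem and a degree argument in place of Dirac operators.

## 1. Introduction

How complicated can a convex $n$-polytope be if all its dihedral angles are at most $\pi-\alpha$? For $\alpha\ge\pi/2$ it is a product of simplices [Cox]. For every $\alpha<\pi/2$ and $n\ge3$, Li, Wang and Yu [LWY] found infinitely many combinatorial types, improving examples of Adiprasito and Gromov. For small $\alpha$, Gromov [Gr, 1.1.C] describes examples that are arbitrarily large in $n-2$ independent directions. His main theorem implies that they cannot be arbitrarily large in $n-1$ or $n$ directions. We find the asymptotically sharp form of that theorem.

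### Definitions

Throughout, $n\ge3$, $m=n-1$, and $X\subset\mathbb R^n$ is a compact convex polytope with nonempty interior. Its facets are $F_a$, with outer unit normals $\nu_a$. Write $a\sim b$ if $F_a\cap F_b$ is a *ridge*, that is, a face of dimension $n-2$. The angle $\theta_{ab}\in(0,\pi)$ between $\nu_a$ and $\nu_b$ is then the *exterior angle*, equal to $\pi$ minus the dihedral angle. Let $\theta_{\min}(X)$ be the smallest exterior angle.

A chain $a_0\sim\dots\sim a_\ell$ has combinatorial length $\ell$ and angular length $\sum_j\theta_{a_{j-1}a_j}$. These lengths define distances $d_{\rm comb}$ and $d_\angle$ between facets, and between sets of facets.

For $k\ge2$, call a continuous map $\Phi:X\to[-1,1]^k$ a *$k$-frame* if:

- each set $A_i^\pm=\Phi_i^{-1}(\pm1)$ is a union of facets;
- with $A=\bigcup_{i,\pm}A_i^\pm$, the map $\Phi_*:H_{k-1}(A)\to H_{k-1}(\partial[-1,1]^k)$ is nonzero. Equivalently, $\Phi_*$ is nonzero on $H_k(X,A)$.

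Gromov's *angular spread* is
$$\square^k_\angle(X)=\max_\Phi\ \min_i\ d_\angle(A_i^-,A_i^+),$$
where the maximum is over $k$-frames, and is $0$ if there are none. The *combinatorial spread* $\square^k_{\rm comb}(X)$ is defined in the same way using $d_{\rm comb}$. Clearly
$$\theta_{\min}(X)\,\square^k_{\rm comb}(X)\le\square^k_\angle(X).$$

Also $\square^n\le\square^{n-1}$ for both distances [Gr, §1]. Indeed, deleting the last coordinate of an $n$-frame gives an $(n-1)$-frame, the required cycle being the oriented boundary of $A_n^+$.

### Previous results

Using index theory for Dirac operators, Gromov [Gr, 1.A, 1.B] proved
$$\square^n_\angle(X)\le D,\qquad \theta_{\min}(X)\,\square^n_{\rm comb}(X)\le D,\qquad\text{with } D=2(n-1)\sqrt n. \tag{1}$$
His comparison $\square^{n-1}\le(2n+2)\square^n$ then gives a bound $O(n^{5/2})$ in $n-1$ directions. To my knowledge these are the best bounds stated in the literature.

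The cube shows that the constant in (1) is at least $\pi$. Gromov's Conjecture 1.C states that it equals $\pi$. The conjecture can be read as referring to either inequality in (1), and we treat both.

### New results

**Theorem A.** For every convex $n$-polytope $X$ and every $\lambda>1$,
$$\square^n_\angle(X)\le\square^{n-1}_\angle(X)\le\frac{\lambda+1}{\lambda-1}\Big(\log\big(\lambda(n-1)\big)+2\pi\Big).$$

**Theorem B.** For every sufficiently large $n$ there is $\alpha_0(n)>0$ with the following property. For each $0<\alpha<\alpha_0(n)$, some convex $n$-polytope $X$ has all dihedral angles at most $\pi-\alpha$ and
$$\square^n_{\rm comb}(X)\ge\frac{\log n-4\log\log n-9}{\alpha}.$$

Taking $\lambda=\log(n-1)$ in Theorem A gives the following.

**Corollary.** For all large $n$ and for $k\in\{n-1,n\}$,
$$\log n-4\log\log n-9\ \le\ \sup_X\theta_{\min}(X)\,\square^k_{\rm comb}(X)\ \le\ \sup_X\square^k_\angle(X)\ \le\ \log n+\log\log n+9 .$$
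In particular, neither inequality in (1) holds with a constant independent of $n$.

These results do not decide whether the constant equals $\pi$ in small dimensions such as $n=3$.

### Related ideas

Proposition 1 below is a weighted form of the classical second variation inequality for volume. The unweighted polyhedral form underlies work of Izmestiev [Iz] and Winter [W1], and the polyhedral proofs of Stoker's conjecture discussed in [W2], where the finite version is credited to an observation of Akopyan. Smooth weighted versions are due to Kolesnikov and Milman [KM]. Balancing test functions by a degree argument goes back to Hersch [He].

Cheng, Cheng and Wang [CCW] recently solved Gromov's problem on Lipschitz constants of nonzero-degree maps from the sphere of $\ell_\infty^n$ to the Euclidean sphere. Lemma 2 is an estimate of that kind, and I claim no novelty for it.

## 2. An inequality for exterior angles

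For $\xi\in\mathbb R^n$ put
$$V=\int_Xe^{\langle\xi,y\rangle}dy,\qquad \mu_a=\frac1V\int_{F_a}e^{\langle\xi,y\rangle},\qquad \mu_{ab}=\frac1V\int_{F_a\cap F_b}e^{\langle\xi,y\rangle}\quad(a\sim b).$$
Each integral is taken with respect to volume on the face in question. Let $x$ be the barycentre of the measure $e^{\langle\xi,y\rangle}dy$ on $X$, and let $d_a(x)$ be the distance from $x$ to the hyperplane of $F_a$. Then
$$\sum_a\mu_a\nu_a=\xi,\qquad \sum_a\mu_a\,d_a(x)=n,\qquad \mu_{ab}\le C_X(1+|\xi|)\,\mu_a, \tag{2}$$
where $C_X$ depends only on $X$.

The two identities are the divergence theorem on $X$, applied to constant vector fields times $e^{\langle\xi,y\rangle}$ and to $(y-x)e^{\langle\xi,y\rangle}$. The inequality follows from the divergence theorem on $F_a$, applied to $(y-z_a)e^{\langle\xi,y\rangle}$ for a fixed point $z_a$ in the relative interior of $F_a$.

Every $x\in\operatorname{int}X$ is the barycentre for exactly one $\xi=\xi(x)$, namely the minimizer of the strictly convex, coercive function $\xi\mapsto\int_Xe^{\langle\xi,y-x\rangle}dy$. By the implicit function theorem, $\xi(x)$ is continuous. A compact set of $\xi$'s gives a compact set of barycentres in $\operatorname{int}X$, so
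$$|\xi(x)|\to\infty\quad\text{as }x\to\partial X. \tag{3}$$

**Proposition 1.** Assign a unit vector $g_a\in\mathbb R^n$ to each facet. Then for every $\xi$,
$$|\xi|^2+\sum_a\sum_{b\sim a}\frac{\mu_{ab}}{\sin\theta_{ab}}\big(\langle g_a,g_b\rangle-\cos\theta_{ab}\big)\ \le\ \Big|\sum_a\mu_ag_a\Big|^2. \tag{4}$$

*Proof.* We use the following first variation formula. Suppose a polytope is given by linear inequalities, each facet being defined by exactly one of them, and suppose the right-hand sides vary affinely in $s$. Then the derivative at $s=0$ of the integral of a smooth function is the sum of its facet integrals, weighted by the normal velocities of the facets.

To see this, remove an $O(|s|)$-neighbourhood of the faces of codimension two, which has volume $O(s^2)$. Elsewhere the polytope changes only by slabs along its facets. In particular, the polytope need not be simple.

Write $X=\{y:\langle\nu_a,y\rangle\le h_a\ \forall a\}$. Given real numbers $f_a$, let
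$$X_s=\{y:\langle\nu_a,y\rangle\le h_a+sf_a\ \forall a\},\qquad V(s)=\int_{X_s}e^{\langle\xi,y\rangle}dy.$$
For small $|s|$, the polytope $X_s$ has facets $F_a(s)$, and
$$V'(s)=\sum_af_a\int_{F_a(s)}e^{\langle\xi,y\rangle}.$$
The polytope $F_a(s)-sf_a\nu_a$ lies in the hyperplane of $F_a$. Within that hyperplane, its facet $F_a\cap F_b$ moves with normal velocity $(f_b-f_a\cos\theta_{ab})/\sin\theta_{ab}$. Each ridge lies in exactly two facets, so the first variation formula applies again and gives
$$\frac{V''(0)}V=\sum_a\mu_a\langle\xi,\nu_a\rangle f_a^2+\sum_a\sum_{b\sim a}\frac{\mu_{ab}}{\sin\theta_{ab}}\big(f_af_b-f_a^2\cos\theta_{ab}\big).$$

Prékopa's theorem [Pr] states that marginals of log-concave functions are log-concave. The set $\{(y,s):y\in X_s\}$ is convex, so $V(s)$ is log-concave. Hence
$$V''(0)/V\le\big(V'(0)/V\big)^2=\Big(\sum_a\mu_af_a\Big)^2.$$
Apply this to each coordinate of $(g_a)$, add the resulting inequalities, and use $\sum_a\mu_a\nu_a=\xi$. ∎

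## 3. Proof of Theorem A

Fix $\lambda>1$ and put
$$s_0=\tfrac12\log\lambda,\qquad \beta=\tanh s_0=\frac{\lambda-1}{\lambda+1},\qquad r=\frac{\frac12\log m+s_0+\pi}{\beta}.$$
We must show that $\square^m_\angle(X)\le2r$.

**Lemma 2.** There is a map $G:[-r,r]^m\to S^m$ that is $1$-Lipschitz from the $\ell_\infty$ metric to the spherical metric, sends the boundary to a single point $o$, and has degree $\pm1$.

*Proof.* For $u\in\mathbb R^m$ let $y_i=\sinh(\beta u_i)$. Write $y=\sqrt m\,\sinh(s)\,\omega$ with $s\ge0$ and $\omega\in S^{m-1}$. Along a tangent vector of $\ell_\infty$ norm one,
$$|dy|^2\le\beta^2\sum_i\cosh^2(\beta u_i)=\beta^2(m+|y|^2)=\beta^2m\cosh^2s.$$
Equivalently, $ds^2+\tanh^2(s)|d\omega|^2\le\beta^2$. Where $s\ge s_0$, this gives $ds^2+|d\omega|^2\le1$. Therefore
$$G(u)=(\omega\sin\vartheta,\ \cos\vartheta),\qquad \vartheta=\min\{\pi,(s-s_0)_+\},$$
is $1$-Lipschitz.

If $\|u\|_\infty\ge r$, then $|y|\ge\sinh(\beta r)\ge\sqrt m\sinh(s_0+\pi)$, so $G(u)=o:=(0,-1)$. Finally, $G$ maps $\{s_0<s<s_0+\pi\}$ diffeomorphically onto the complement of the two poles, and maps everything else to the poles. So its degree is $\pm1$. ∎

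Suppose, for a contradiction, that an $m$-frame $\Phi$ satisfies $d_\angle(A_i^-,A_i^+)\ge D>2r$ for all $i$. Put $\kappa=2r/D<1$, and define $u(a)\in[-r,r]^m$ by
$$u_i(a)=-r+\kappa\min\{D,\ d_\angle(F_a,A_i^-)\}.$$
Then $\|u(a)-u(b)\|_\infty\le\kappa\theta_{ab}$ for $a\sim b$, and $u_i(a)=\pm r$ for $F_a\subset A_i^\pm$.

**Step 1: a region of nonzero degree.** Since $H_{m-1}(\partial X)=0$, the boundary map $H_m(\partial X,A)\to H_{m-1}(A)$ is onto. The group $H_m(\partial X,A)$ is generated by the fundamental classes of the components of $\partial X\setminus A$. So $\Phi$ has nonzero degree on some component $U$.

Call a facet *inner* if its relative interior lies in $U$. We need two facts.

1. Let $p\in\partial X\setminus A$. If $p\in U$, all facets containing $p$ are inner. If $p\notin U$, none is. This holds because the union of $p$ and the relative interior of such a facet is connected and misses $A$.
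2. If $a\sim b$, with $F_a$ inner and $F_b$ not inner, then $F_b\subset A$. To see this, apply fact 1 to a relative interior point of the ridge, which lies in no third facet.

**Step 2: a family of test vectors.** Define $\psi:X\to[-r,r]^m$ by
$$\psi_i=r\max\{-1,\min\{1,2\Phi_i\}\}.$$
The compact set $\{\pm\Phi_i\le\frac12\}$ misses $A_i^\pm$. Hence there is $c>0$ such that
$$F_b\subset A_i^\pm\ \text{ and }\ \psi_i(x)\ne\pm r\quad\Longrightarrow\quad d_b(x)\ge c. \tag{5}$$

Let $M$ be a large number, to be chosen at the end. For $x\in\operatorname{int}X$ put
$$\zeta(x)=\min\{1,(|\xi(x)|-M)_+\},\qquad u^x(a)=(1-\zeta(x))\,u(a)+\zeta(x)\,\psi(x).$$
We still have $\|u^x(a)-u^x(b)\|_\infty\le\kappa\theta_{ab}$ for $a\sim b$. Define
$$g_a(x)=\begin{cases}G(u^x(a))&\text{if }F_a\text{ is inner},\\ o&\text{otherwise},\end{cases}\qquad\qquad W(x)=\frac{\sum_a\mu_a\,g_a(x)}{\sum_a\mu_a},$$
where the weights $\mu_a$ are those of $\xi(x)$. The map $W:\operatorname{int}X\to\mathbb R^n$ is continuous.

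**Step 3: $W$ has a zero.** Let $x\to p\in\partial X$. By (3), eventually $\zeta(x)=1$. By (2), $\sum_a\mu_a\ge|\xi(x)|\to\infty$, whereas $\mu_a\le n/d_a(x)$ stays bounded if $p\notin F_a$. So only facets containing $p$ contribute to the limit of $W(x)$.

Using fact 1, and the equality $G(\psi(p))=o$ for $p\in A$, we obtain
$$W(x)\to\begin{cases}G(\psi(p))&\text{if }p\in U,\\ o&\text{if }p\notin U.\end{cases}$$
Thus $W$ extends continuously to $X$ and maps $\partial X$ to $S^m$. The maps $\psi/r$ and $\Phi$ are homotopic as maps of pairs $(X,A)\to([-1,1]^m,\partial[-1,1]^m)$. By Step 1 and Lemma 2, $W|_{\partial X}$ therefore has nonzero degree. Hence $W(x)=0$ for some interior point $x$.

**Step 4: the contradiction.** Fix this $x$. The right side of (4) is zero. Call an adjacent pair *exceptional* if the spherical distance between $g_a(x)$ and $g_b(x)$ exceeds $\kappa\theta_{ab}$. Every other pair contributes a strictly positive term to the left side of (4). So an exceptional pair exists.

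In any exceptional pair exactly one facet, say $F_a$, is inner. By fact 2, $F_b\subset A_i^\pm$ for some index and sign. If $\zeta(x)=0$ or $\psi_i(x)=\pm r$, then $u_i^x(b)=\pm r$. In that case $g_b(x)=o=G(u^x(b))$, and the pair is not exceptional.

Consequently $|\xi(x)|>M$, and $d_b(x)\ge c$ by (5). By (2), every exceptional pair then satisfies
$$\mu_{ab}\le C_X(1+|\xi(x)|)\,n/c.$$
Now (4) gives $|\xi(x)|^2\le C'(1+|\xi(x)|)$, where $C'$ depends on $X$ and $\Phi$ but not on $M$. For large $M$ this contradicts $|\xi(x)|>M$. Theorem A follows. ∎

## 4. Proof of Theorem B

The model is the graph of $-m^{-1/2}\sum_i\log\cos x_i$. In coordinates $t$ defined by $\sinh t_i=\tan x_i$, its normal is $(\sinh t_1,\dots,\sinh t_m,-\sqrt m)$. For most sign vectors $\sigma$, replacing $t$ by $t+\varepsilon\sigma$ turns this normal by about $\varepsilon$, provided all $|t_i|$ stay somewhat below $\frac12\log m$.

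We build a polyhedral version of this graph, creased along level sets of the functions $\langle\sigma,t\rangle$. We erase creases where their angles would be too small. We also continue the graph beyond the cube in $t$, to make room for the $n$-th coordinate of a frame.

### 4.1. Parameters and estimates

Let $m$ be large, and define $\gamma$ and $R>0$ by
$$\gamma=\frac1{\log m},\qquad \cosh R=\frac{\gamma^2\sqrt m}4.$$
Then $\gamma<1/10$, $R>1$, and
$$\log m-4\log\log m-\log16\ \le\ 2R\ \le\ \frac1\gamma,\qquad 8R\cosh R\le\gamma\sqrt m. \tag{6}$$

Let $\Sigma=\{\sigma\in\{\pm1\}^m:\sigma_1=1\}$, and let $\mathbb E$ denote the average over $\Sigma$. Thus $\mathbb E\,\sigma_i\sigma_j=\delta_{ij}$. The norm $\|v\|=\mathbb E|\langle\sigma,v\rangle|$ satisfies
$$\|v\|\ge\|v\|_\infty,\qquad \|v\|\ge\tfrac12|v|. \tag{7}$$
The first inequality follows from $v_i=\mathbb E\,\sigma_i\langle\sigma,v\rangle$. The second follows from Hölder's inequality, since $\mathbb E\langle\sigma,v\rangle^2=|v|^2$ and $\mathbb E\langle\sigma,v\rangle^4\le3|v|^4$.

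For real $s$, let $\bar s$ be the nearest point of $[-R,R]$, and put
$$P(s)=\sinh\bar s+(s-\bar s)\cosh R,\qquad\text{so that } P'(s)=\cosh\bar s.$$
On the box $T=[-9R,9R]^m$, with $\bar t=(\bar t_i)_i$, define
$$\Delta(t)=\tfrac12|t-\bar t|,\qquad \Lambda(t)=\Big(\sum_i\cosh^2\bar t_i\Big)^{1/2},\qquad w_i(t)=\frac{\sinh\bar t_i\cosh\bar t_i}{\Lambda(t)^2}.$$
Since $\Lambda\ge\sqrt m$,
$$|w(t)|\le\frac{\cosh R}{\Lambda(t)}\le\frac{\gamma^2}4. \tag{8}$$
For each $\sigma\in\Sigma$ consider the disjoint compact sets
$$E_\sigma=\{t\in T:|\langle\sigma,w(t)\rangle|\le\gamma\ \text{ and }\ \Delta(t)\le3R\},$$
$$E'_\sigma=\{t\in T:|\langle\sigma,w(t)\rangle|\ge2\gamma\ \text{ or }\ \Delta(t)\ge4R\}.$$
Creases of type $\sigma$ will be kept near $E_\sigma$ and erased on $E'_\sigma$.

**Lemma 3.** Let $t\in T\setminus E'_\sigma$. Put $N_0=\big((P(t_i))_i,-\sqrt m\big)$ and $e_0=\big((\sigma_i\cosh\bar t_i)_i,0\big)$. Then
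$$\frac{|N_0\wedge e_0|}{|N_0|^2}\ge(1-2\gamma)^2.$$

*Proof.* Let $N_1=\big((\sinh\bar t_i)_i,-\sqrt m\big)$. Then $|N_1|=|e_0|=\Lambda$ and $\langle N_1,e_0\rangle=\Lambda^2\langle\sigma,w\rangle$. By (6), $|N_0-N_1|=2\Delta\cosh R\le\gamma\Lambda$. So the quotient is at least
$$\frac{\sqrt{1-4\gamma^2}-\gamma}{(1+\gamma)^2}\ge(1-2\gamma)^2.\qquad∎$$

### 4.2. The polytope

From now on $m$ is fixed. We choose small positive numbers $\delta,\rho,\eta,\varepsilon$ **in this order**, each sufficiently small in terms of the earlier choices. "PL" means continuous and piecewise affine with finitely many pieces.

**The grid.** Divide $[-9R,9R]$ into intervals $J_j=[s_j,s_{j+1}]$ of length at most $\delta$. Their products are the *grid boxes* of $T$. Put
$$c_j=(1-\delta)\min_{J_j}P'>0,\qquad L_j(s)=P(s_j)+c_j(s-s_j).$$
At every interior grid point,
$$L_{j-1}(s_j)<L_j(s_j). \tag{9}$$
As $\delta\to0$, the errors $L_j-P$ and $c_j-P'$ on $J_j$ tend to zero uniformly.

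**The cutoff functions.** For each $\sigma$ there is a PL function $\chi_\sigma$ on $T$ such that:

- $\chi_\sigma$ is convex on each grid box;
- $\chi_\sigma<0$ on $E_\sigma$, and $\chi_\sigma>0$ on $E'_\sigma$;
- no affine piece of $\chi_\sigma$ has gradient in $\mathbb R\sigma$.

To construct it, start with the maximum of the three functions
$$\Lambda^2\big(\langle\sigma,w\rangle-\tfrac32\gamma\big),\qquad \Lambda^2\big(-\langle\sigma,w\rangle-\tfrac32\gamma\big),\qquad \Delta^2-12R^2.$$
This maximum has the required signs. Each of the three functions is a sum of continuous functions of single coordinates. Replace each summand by its linear interpolant on the grid. For small $\delta$ the signs persist, and on each grid box we now have a maximum of three affine functions. Finally, add a small generic linear function to obtain the third property.

Choose $\rho\in(0,1]$ so that every $\chi_\sigma$ is negative on the closed $\rho$-neighbourhood of $E_\sigma$ in the norm $\|\cdot\|$.

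**The creases.** For $h>0$, let $Q_h$ be the linear interpolant of $s^2/2$ at the points of $h\mathbb Z$. It is convex, its slope jumps by $h$ at each of these points, and
$$0\le Q_h(s)-s^2/2\le h^2/8,\qquad |Q_h'(s)-s|\le h/2.$$
Set $h=|\Sigma|\,\varepsilon$, where $\varepsilon$ is small enough that $h\le\eta$. Define
$$B_\sigma(t)=Q_\eta(\langle\sigma,t\rangle)+\eta\chi_\sigma(t),\qquad q_\sigma(t)=\max\{Q_h(\langle\sigma,t\rangle),\,B_\sigma(t)\},\qquad q=\mathbb E\,q_\sigma.$$
Each $q_\sigma$ is PL and convex on each grid box. The function $B_\sigma$ does not depend on $\varepsilon$, and none of its gradients lies in $\mathbb R\sigma$.

Since $|Q_h-Q_\eta|\le\eta^2/8$, for small $\eta$ we have
$$\begin{aligned}&Q_h(\langle\sigma,t\rangle)>B_\sigma(t)&&\text{on the closed $\rho$-neighbourhood of }E_\sigma,\\ &Q_h(\langle\sigma,t\rangle)<B_\sigma(t)&&\text{on }E'_\sigma.\end{aligned} \tag{10}$$
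On every affine piece, $\nabla q_\sigma=\langle\sigma,t\rangle\sigma+O(\eta)$. Averaging gives
$$\nabla q(t)=t+O(\eta), \tag{11}$$
with an implied constant independent of $\eta$ and $\varepsilon$.

**The change of coordinates.** Choose a compact interval $I$ and an increasing PL homeomorphism $\tau:I\to[-9R,9R]$ with slope $c_j$ on $I_j=\tau^{-1}(J_j)$. Let $\Gamma:I\to\mathbb R$ be PL with slope $L_j(0)$ on $I_j$. For $x\in I^m$ put
$$t(x)=(\tau(x_1),\dots,\tau(x_m)),\qquad f(x)=q(t(x))+\sum_i\Gamma(x_i).$$
For $x_i\in I_j$, the chain rule and (11) give
$$\partial_if=L_j(\partial_iq)=L_j(t_i)+O(\eta). \tag{12}$$

The PL function $f$ is convex over each grid box, because there $t(x)$ and $\sum_i\Gamma(x_i)$ are affine. By (9) and (12), for small $\eta$ the derivative $\partial_if$ jumps upward across each interior grid hyperplane $t_i=s_j$. The jump is bounded below by a positive number independent of $\varepsilon$. Thus $f$ is convex across every codimension-one face of a polyhedral subdivision on which it is piecewise affine. Hence $f$ is convex on $I^m$.

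Take $Z>\max f$ and define the convex polytope
$$X=\{(x,z)\in I^m\times\mathbb R:\ f(x)\le\sqrt m\,z\le Z\}.$$
We identify its lower boundary with $T$ by means of $t(x)$. The lower facets have outer normals $N=(\nabla f,-\sqrt m)$.

### 4.3. All exterior angles are large enough

**Lemma 4.** For all sufficiently small $\varepsilon$, we have $\theta_{\min}(X)\ge(1-4\gamma)\varepsilon$.

*Proof.* By (12), $\nabla f$ is bounded independently of $\varepsilon$. So exterior angles involving a side facet or the top facet are bounded below independently of $\varepsilon$. The same holds at ridges where the jump of $\nabla f$ is bounded below independently of $\varepsilon$. This includes the ridges in grid hyperplanes.

Consider any remaining ridge, and a generic point $t$ on it, interior to a grid box. Near $t$, each $q_\sigma$ is convex and is affine on both sides of the ridge. The jumps of the gradients $\nabla q_\sigma$ are therefore nonnegative multiples of one normal vector, and cannot cancel. Choose $\sigma$ with a nonzero jump.

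Suppose first that $q_\sigma=B_\sigma$ on at least one side. Its gradient jump is then, up to sign, either a difference of two distinct gradients of $B_\sigma$, or a gradient of $B_\sigma$ minus a multiple of $\sigma$. In both cases its length is bounded below independently of $\varepsilon$. So is the jump of $\nabla f$, and we are done.

Otherwise $q_\sigma=Q_h(\langle\sigma,\cdot\rangle)$ on both sides. Then $t\notin E'_\sigma$ by (10). With the two sides suitably ordered, $\nabla q_\sigma$ jumps by $h\sigma$. Hence $\nabla q$ jumps by $\varepsilon'\sigma$ for some $\varepsilon'\ge h/|\Sigma|=\varepsilon$. If the grid box is $\prod_iJ_{j_i}$, the two normals are
$$N\quad\text{and}\quad N+\varepsilon'e,\qquad\text{where } e=\big((c_{j_i}\sigma_i)_i,0\big).$$
The angle between them is nondecreasing in $\varepsilon'$, so it is at least
$$\varepsilon\,\frac{|N\wedge e|}{|N|^2}-O(\varepsilon^2).$$
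By (12), choosing $\delta$ and then $\eta$ small makes $(N,e)$ uniformly as close as we wish to the pair $(N_0,e_0)$ of Lemma 3. Since $(1-2\gamma)^2>1-4\gamma$, the lemma follows. ∎

### 4.4. A slowly varying map to the boundary of a cube

For $t\in T$, put $\varrho(t)=\min\{R,(3R-\Delta(t))_+\}$, and define
$$\phi_i(t)=\max\{-\varrho(t),\min\{\varrho(t),t_i\}\}\quad(i\le m),\qquad \phi_n(t)=\min\{R,\Delta(t)-R\}.$$
By (7), each coordinate of $\phi$ is $1$-Lipschitz for $\|\cdot\|$. The map $\phi$ takes values in $\partial[-R,R]^n$:

- if $\Delta(t)=0$, then $\phi(t)=(t,-R)$;
- if $0<\Delta(t)\le2R$, then $|\phi_i(t)|=R$ for some $i\le m$;
- if $\Delta(t)\ge2R$, then $\phi_n(t)=R$.

The compact set $K=\{\Delta\le3R\}$ lies in $[-7R,7R]^m$, and outside it $\phi=(0,\dots,0,R)$. Extend $\phi$ by this constant to the rest of $\partial X$. The resulting map $\phi:\partial X\to\partial[-R,R]^n$ is a homeomorphism over the open bottom face. It therefore has degree $\pm1$.

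**Lemma 5.** For all sufficiently small $\varepsilon$, and all $p\in F_a$ and $p'\in F_b$,
$$\|\phi(p)-\phi(p')\|_\infty\le\frac{\varepsilon}{1-\gamma}\,d_{\rm comb}(F_a,F_b)+1.$$

*Proof.* By continuity, we may assume that $p$ and $p'$ are relative interior points. Put $\ell=d_{\rm comb}(F_a,F_b)$. Call the hyperplanes $\langle\sigma,t\rangle=jh$, for $j\in\mathbb Z$, the *walls of type $\sigma$*. Walls with different $(\sigma,j)$ are distinct.

Follow a shortest chain to join $p$ to $p'$ by a polygonal curve in $\partial X$. Choose the curve to stay in relative interiors of facets except at $\ell$ ridge crossings. Ridges have dimension $m-1$, while intersections of two walls have dimension at most $m-2$. So we can arrange that each crossing point lies on at most one wall.

Consider a subarc that starts at a point $t^0\in K$ and stops when it first reaches a point $t^0+v$ with $\|v\|=\rho$. This subarc stays in the interior of $T$. Call $\sigma$ *good* if $t^0\in E_\sigma$, and *bad* otherwise. By (8) and Chebyshev's inequality, the proportion of bad $\sigma$ is at most $|w(t^0)|^2/\gamma^2\le\gamma^2/16$. By Cauchy–Schwarz and (7),
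$$\mathbb E\big[\mathbf 1_{\rm bad}\,|\langle\sigma,v\rangle|\big]\le\frac\gamma4|v|\le\frac\gamma2\rho.$$
Thus, for small $\varepsilon$, the number of walls of good type that strictly separate the endpoints of the subarc is at least
$$\sum_{\sigma\text{ good}}\Big(\frac{|\langle\sigma,v\rangle|}h-1\Big)\ \ge\ \frac{(1-\gamma/2)\rho}{\varepsilon}-|\Sigma|\ \ge\ \frac{(1-\gamma)\rho}{\varepsilon}.$$

The subarc meets each of these walls. We claim that $f$ is not locally affine at any such meeting point. Inside a grid box, this holds because $q_\sigma$ has a crease there by (10), and the other summands are convex. On a grid hyperplane, it holds because $\nabla f$ jumps.

Each meeting point is therefore one of the $\ell$ ridge crossings, and different walls give different crossings. So the interior of the subarc contains at least $(1-\gamma)\rho/\varepsilon$ crossings, while $\phi$ changes along it by at most $\rho$ in $\ell_\infty$.

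Now traverse the whole curve. Start such a subarc whenever the curve is in $K$ and no subarc is in progress. Between subarcs, $\phi$ is constant. There are at most $\varepsilon\ell/((1-\gamma)\rho)$ completed subarcs and at most one unfinished subarc. Each changes $\phi$ by at most $\rho$. The total change is at most $\varepsilon\ell/(1-\gamma)+\rho$, and $\rho\le1$. ∎

### 4.5. The frame

For $1\le i\le n$, let $A_i^\pm$ be the union of the facets that meet $\{\phi_i=\pm R\}$. These sets cover $\partial X$, and they are nonempty because $\phi$ is onto. Lemma 5 with $a=b$ shows that
$$\pm\phi_i\ge R-1>0\quad\text{on }A_i^\pm.$$
In particular, $A_i^+\cap A_i^-=\emptyset$. Using Euclidean distances, define
$$\Phi_i(y)=\frac{\operatorname{dist}(y,A_i^-)-\operatorname{dist}(y,A_i^+)}{\operatorname{dist}(y,A_i^-)+\operatorname{dist}(y,A_i^+)},\qquad y\in X.$$
Then $\Phi_i^{-1}(\pm1)=A_i^\pm$. On $A_i^\pm$, the functions $\Phi_i$ and $\phi_i$ have the same strict sign. So the linear homotopy from $\Phi|_{\partial X}$ to $\phi$ avoids the origin. Hence $\Phi|_{\partial X}$ has degree $\pm1$, and $\Phi$ is an $n$-frame.

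By Lemma 5,
$$d_{\rm comb}(A_i^-,A_i^+)\ge\frac{(1-\gamma)(2R-1)}{\varepsilon}\qquad\text{for all }i.$$
Given any sufficiently small $\alpha>0$, take $\varepsilon=\alpha/(1-4\gamma)$. Lemma 4 gives $\theta_{\min}(X)\ge\alpha$. By (6), for large $n$,
$$\alpha\,\square^n_{\rm comb}(X)\ \ge\ (1-5\gamma)(2R-1)\ \ge\ 2R-6\ \ge\ \log n-4\log\log n-9.$$
This proves Theorem B. ∎
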